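\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\bD}{\mathbf D}
\newcommand{\emb}{\hookrightarrow}

\begin{document}

\title[Chern-Simons-Higgs system]{Sharp regularity of the non-abelian Chern-Simons-Higgs system in the Lorenz gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it Key words and phrases.} Chern-Simons-Higgs system, Lorenz gauge, sharp well-posedness, trilinear null structure, norm inflation}

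\begin{abstract}
We study the non-abelian Chern-Simons-Higgs system on $\mathbb R^{1+2}$ in the Lorenz gauge, with matter field in $H^s$, $s<1$, and gauge field in $H^\sigma$. We prove local well-posedness for $0<\sigma\le 2s-\frac54$. This lowers the known threshold $(s,\sigma)=(\frac34+,\frac14+)$ to $(\frac58+,0+)$, and it includes the endpoint $(\frac34,\frac14)$. The range is optimal: norm inflation occurs for all other positive $\sigma$, and the flow is not uniformly continuous for $\sigma\le0$.
\end{abstract}

\maketitle

\section{Introduction}

A Chern-Simons term attaches magnetic flux to charged matter in the plane. Its relativistic coupling to a Higgs field was introduced in \cite{HKP,JW} in order to describe self-dual vortices. An account of the non-abelian models is given in \cite{Du}.

For the abelian Chern-Simons-Higgs system, Selberg and Tesfahun \cite{ST} proved global well-posedness in the energy space. Huh and Oh \cite{HO} reached local well-posedness for $(\phi,A)\in H^{\frac34+}\times H^{\frac14+}$ in the Lorenz gauge, and Oh \cite{Oh} obtained $\phi\in H^{\frac34+}$ in the Coulomb gauge. Cho and Hong \cite{CH} treated the non-abelian system in the Lorenz gauge in $H^{\sigma+\frac12}\times H^\sigma$ for $\sigma>\frac14$, and left the case $\sigma=\frac14$ open. Pecher \cite{Pe} came close to scaling in Fourier-Lebesgue spaces. In Sobolev spaces, however, $(\frac34+,\frac14+)$ appears to have remained the best result in the Lorenz gauge, even for the abelian system; see the survey in \cite{ZZ}. In this paper we determine the exact range of exponents below the energy space.

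We first fix the model. The gauge field $A_\mu$ takes values in $\mathfrak{su}(n)$, $n\ge2$. The matter field $\phi$ takes values in $\mathfrak{su}(n)$ or, more generally, in its complexification. The metric has signature $(+,-,-)$, and $\epsilon_{012}=1$. Put
\begin{gather*}
\cD_\mu=\partial_\mu+[A_\mu,\cdot\,],\qquad \square_A=\cD^\mu\cD_\mu,\qquad F_{\mu\nu}=\partial_\mu A_\nu-\partial_\nu A_\mu+[A_\mu,A_\nu],\\
J_\mu(\phi,A)=[\phi^\dagger,\cD_\mu\phi]+[\phi,\cD_\mu\phi^\dagger].
\end{gather*}
Let $\cV=\partial V/\partial\phi^\dagger$, where $V(\phi)=|[[\phi,\phi^\dagger],\phi]-v^2\phi|^2$ and $|\psi|^2={\rm Tr}(\psi^\dagger\psi)$. The Cauchy problem in the Lorenz gauge is
\begin{equation}\label{csh}
\left\{\begin{array}{l}
\square_A\phi=-\cV(\phi),\qquad F_{\mu\nu}=\epsilon_{\mu\nu\alpha}J^\alpha,\qquad \partial^\mu A_\mu=0,\\
(\phi,\partial_t\phi,A)(0)=(f,g,a).
\end{array}\right.
\end{equation}
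We call the first two equations the Higgs equation and the curvature equation. The second one imposes the constraint
\begin{equation}\label{constraint}
\partial_1a_2-\partial_2a_1+[a_1,a_2]=[f^\dagger,g+[a_0,f]]+[f,g^\dagger+[a_0,f^\dagger]].
\end{equation}
We take data in $E^{s,\sigma}=H^s\times H^{s-1}\times H^\sigma$. The exponents given by scaling are $(s,\sigma)=(\frac12,0)$. Our main result is the following.

\begin{thm}\label{lwp}
Let $\frac58<s<1$ and $0<\sigma\le2s-\frac54$. For every $r_0>0$ there is $T>0$ with the following property. If $\|(f,g,a)\|_{E^{s,\sigma}}<r_0$ and \eqref{constraint} holds, then \eqref{csh} has a solution with
$$(\phi,\partial_t\phi,A)\in C([0,T];E^{s,\sigma}).$$
It is unique in the wave-Sobolev class of Definition \ref{def-sol}. The flow map is the restriction to the set \eqref{constraint} of a Lipschitz, real analytic map from the ball of radius $r_0$ into $C([0,T];E^{s,\sigma})$.
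\end{thm}

Negative times are covered by the symmetry $(t,x_1,x_2)\mapsto(-t,-x_1,x_2)$. The choice $(s,\sigma)=(\frac34,\frac14)$ settles the endpoint left open in \cite{CH}. At the lower end of the range, the gauge field comes arbitrarily close to its scaling-critical space $L^2$.

We do not iterate the wave equations for $\phi$ and $A$. Instead we write $A=U^\dagger BU+U^\dagger dU$, where $B$ satisfies $B_0=|\nabla|^{-1}\partial_jB_j$. Then $B$ solves a dissipative equation of first order, and $U$ solves a forced wave map equation. The key point is that $B^\mu\partial_\mu u$ contains a null form between $u$ and one of the two matter waves which generate $B$. This cancellation cannot be seen if $B$ is estimated on its own.

Several ideas come from earlier work. Our auxiliary gauge is a first-order version of the heat gauge used by Liu, Smith and Tataru \cite{LST} for the Chern-Simons-Schr\"odinger system. Machedon and Sterbenz \cite{MS} used a trilinear cancellation for the Maxwell-Klein-Gordon system, and the preprint \cite{CSD} announces a result below $H^{\frac14}$ for the Chern-Simons-Dirac system in the Coulomb gauge, also based on null structure. The wave map estimates are those of Klainerman, Machedon and Selberg, see \cite{KS}. The gauge fixing is a simple variant of that of Uhlenbeck \cite{Uh}.

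Our second result shows that neither restriction on $\sigma$ can be relaxed.

\begin{thm}\label{ill}
Let $s<1$.
\begin{enumerate}
\item[(i)] Let $\sigma>\max(0,2s-\frac54)$ and let $t_0>0$ be sufficiently small. There are $f_k\in H^\infty$ with $\|f_k\|_{H^s}\to0$ such that the solutions with data $(f_k,0,0)$ exist on $[0,t_0]$ and satisfy $\|A(t_0)\|_{H^\sigma}\to\infty$.
\item[(ii)] Let $\sigma\le0$ and $t_0>0$. The map $(f,g,a)\mapsto\phi(t_0)\in H^s$, defined on smooth solutions, is not uniformly continuous on any neighborhood of the origin of $E^{s,\sigma}$.
\end{enumerate}
\end{thm}

Thus, for $s<1$, the problem is well-posed with uniformly continuous flow if and only if $0<\sigma\le2s-\frac54$. On the line $s=\sigma+\frac12$ the threshold is exactly $\sigma=\frac14$. Part (i) combines a Knapp example, as in \cite{Zh,CH}, with the argument of Bejenaru and Tao \cite{BT}. Part (ii) adapts the geodesic example for wave maps in \cite{KT}. We do not decide whether another gauge allows $\frac12<s\le\frac58$.

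Theorem \ref{lwp} disagrees with the first assertion of \cite[Theorem 1.2]{CH}, according to which the flow is never $C^2$ for $\sigma<\frac14$. In Section 8.3 of that paper, the symbol of $A^j\partial_j\phi$ lacks the factor $\eta_j$ coming from the derivative. The linearized gauge field there is the gradient of a free wave, so the leading term cancels once this factor is restored. We use no result of \cite{CH}.

\medskip
\noindent\textbf{Notations.} We write $D=|\nabla|$, $\partial=(\partial_t,\nabla)$ and $\|\cdot\|=\|\cdot\|_{L^2(\mathbb R^{1+2})}$. The spatial and space-time Fourier transforms are $\widehat f(\xi)$ and $\widetilde u(X)$, where $X=(\tau,\xi)$. The modulation is $\ell=||\tau|-|\xi||$. The letters $N,L,M$ denote dyadic numbers $\ge1$, and for instance $N_{\min}^{12}=\min(N_1,N_2)$. A subscript $T$ denotes restriction to $0\le t\le T\le1$, and $\kappa(T)$ is any quantity which tends to $0$ with $T$. Matrices are estimated entry by entry. Products of distributions are defined by continuous extension from Schwartz functions.

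\medskip
\noindent\textbf{Organization.} Section 2 introduces the function spaces and the auxiliary system. Section 3 contains the dyadic estimates and the null structure. In Section 4 we deduce Theorem \ref{lwp} from a list of nonlinear estimates, which are proved in Sections 5, 6 and 7. Theorem \ref{ill} is proved in Section 8. The Appendix collects some elementary facts.

\section{Preliminaries}

Through Section 7, $s$ and $\sigma$ are as in Theorem \ref{lwp}. We fix $0<\ve\le\frac1{100}\min(\sigma,1-s)$ and set
\begin{gather*}
\sigma_*=2s-\tfrac54,\qquad \sigma_1=\sigma+4\ve,\qquad \gamma=\tfrac12(1+\sigma_1),\\
b=\tfrac12+\ve,\qquad c=\tfrac12-2\ve,\qquad \tfrac1p=\tfrac2q=1-2\ve.
\end{gather*}
Note that $\frac12+2\ve<\gamma\le s-\frac18+2\ve$.

\subsection{Function spaces}
The wave-Sobolev norms are
$$\|u\|_{H^{r,d}}=\|\la\xi\ra^r\la\ell\ra^d\widetilde u\|,\qquad
\|u\|_{\cH^{r,d}}=\|\la\xi\ra^{r-1}\la X\ra\la\ell\ra^d\widetilde u\|\sim\|u\|_{H^{r,d}}+\|\partial_tu\|_{H^{r-1,d}}.$$
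Sobolev embedding in time and duality give $H^{r,b}\emb C_b(\mathbb R;H^r)$ and $L^pH^r\emb H^{r,-c}$. We use the standard product law on $\mathbb R^2$,
\begin{equation}\label{sob}
H^{s_1}\cdot H^{s_2}\emb H^{-s_0}.
\end{equation}
It holds if $s_0+s_1+s_2\ge1$, $\min_{i\ne j}(s_i+s_j)\ge0$, and at least one of these two inequalities is strict. By \cite[Theorem 1]{S1}, the linear wave equation has a unique solution satisfying
\begin{equation}\label{lin}
\|u\|_{\cH_T^{r,b}}\lesssim\|u(0)\|_{H^r}+\|\partial_tu(0)\|_{H^{r-1}}+\kappa(T)\|\square u\|_{H_T^{r-1,-c}}
\end{equation}
whenever the right side is finite. Here we used $-c=b-1+\ve$.

For small $\sigma$ the cubic term in $\square_A\phi$ cannot be defined by H\"older's inequality. On the other hand, $\square_A\phi$ is a distribution if $\phi$ is a Schwartz function and $A\in C_TL^2$.

\begin{defn}\label{def-sol}
A solution of \eqref{csh} is a pair $(\phi,A)\in\cH_T^{s,b'}\times H_T^{\sigma',b'}$, for some $b'>\frac12$ and $\sigma'>0$, which attains the data and has two properties. First, the curvature equation and the Lorenz condition hold in distributions. Second, there are Schwartz functions $\phi_k\to\phi$ in $\cH_T^{s,b'}$ such that $\square_A\phi_k\to-\cV(\phi)$ in distributions.
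\end{defn}

For the solutions that we construct, every such sequence will do. If $A\in C_TH^\sigma$ and $s+2\sigma\ge1$, as at the endpoint $(\frac34,\frac14)$, then $|A|^2|\phi|$ is locally integrable. In that case the second property just says that $\square\phi+2\partial^\mu[A_\mu,\phi]+[A^\mu,[A_\mu,\phi]]=-\cV(\phi)$ in distributions.

\subsection{The operator $\partial_t+D$}
Let $\cK F=\int_0^te^{-(t-t')D}F(t')\,dt'$. For $\theta\ge0$ and $0<t\le1$ we have $\|e^{-tD}\|_{H^r\to H^{r+\theta}}\lesssim t^{-\theta}$. It follows that
\begin{equation}\label{hom}
\|e^{-tD}\beta\|_{C_TH^\sigma\cap L_T^qH^\gamma\cap L^p_TH^{1+\sigma}}\lesssim\|\beta\|_{H^{\sigma_1}},
\end{equation}
and Young's inequality gives
\begin{equation}\label{heat}
\|\cK F\|_{L_T^{q_2}H^{r+\theta}}\le\kappa(T)\|F\|_{L_T^{q_1}H^r},\qquad q_1\le q_2,\quad 0\le\theta<1-\tfrac1{q_1}+\tfrac1{q_2}.
\end{equation}
If $q_2=\infty$, then $\cK F$ is continuous in time. Young's inequality at fixed $\xi$ also shows that $\cK:L^2_TH^r\to L^2_TH^{r+1}$ is bounded.

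For $K\ge1$ we put
$$\cL_KF=(K+\partial_t+D)^{-1}F=\int_{-\infty}^te^{-(t-t')(K+D)}F(t')\,dt'.$$
The symbol of $\cL_K$ has size $(K+|X|)^{-1}$, and $\cL_1$ maps $L^\infty H^r$ to $C_bH^{r+\theta}$ for $\theta<1$.

\subsection{The auxiliary system}
Let $R^0=1$ and $R^j=-D^{-1}\partial_j$, so that $R^\mu\partial_\mu=\partial_t+D$. For a $U(n)$-valued function $U$, set
\begin{equation}\label{gt}
\varphi=U\phi U^\dagger,\qquad B_\mu=UA_\mu U^\dagger-(\partial_\mu U)U^\dagger.
\end{equation}
With $\bD_\mu U=\partial_\mu U+B_\mu U$, the second relation reads $A_\mu=U^\dagger\bD_\mu U$. The curvature equation for $(\varphi,B)$ is
$$\partial_\mu B_\nu-\partial_\nu B_\mu=G_{\mu\nu},\qquad G_{\mu\nu}:=\epsilon_{\mu\nu\alpha}J^\alpha(\varphi,B)-[B_\mu,B_\nu].$$
The gauge condition $R^\mu B_\mu=\frac K2(U-U^\dagger)$, with a constant $K\ge0$, leads to the system
\begin{align}
(\partial_t+D)B_\mu&=R^\nu G_{\nu\mu}+\tfrac K2\partial_\mu(U-U^\dagger),\label{eqB}\\
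\square_B\varphi&=-\cV(\varphi),\label{eqphi}\\
\bD^\mu\bD_\mu U&=-U\cM,\qquad \cM:=(\bD^\mu U)^\dagger\bD_\mu U.\label{eqU}
\end{align}
The last equation encodes the Lorenz condition for $A$. We take $K=0$ for existence and $K$ large for uniqueness.

\section{Bilinear estimates and null structure}

Let $X_0=X_1+X_2$. For $j=1,2$ let $\pm_j$ be the sign of $\tau_j$ and $\omega_j=\pm_j\xi_j/|\xi_j|$. Put $\theta_{12}=|\omega_1-\omega_2|$.

\subsection{Bilinear estimates}
The next lemma is a version, localized to squares, of estimates of Selberg \cite{S2}.

\begin{lem}\label{bil}
For $j=1,2$, let $F_j\ge0$ be supported in $\{|\xi|\lesssim N_j,\ \ell\lesssim L_j\}$, with $\|F_j\|=1$. Let
$$I_k(X_0)=\int k\,F_1(X_1)F_2(X_2)\,dX_1,$$
where a given one of $\xi_0,\xi_1,\xi_2$ is restricted to a fixed square of side $O(M)$. Then
\begin{align}
\|I_{\theta_{12}^{1/2}}\|&\lesssim(ML_1L_2)^{\frac12},\label{b1}\\
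\|I_1\|&\lesssim(ML_{\min}^{12})^{\frac12}(N_{\min}^{12}L_{\max}^{12})^{\frac14},\label{b2}\\
\|I_1\|&\lesssim M(L_{\min}^{12})^{\frac12}.\label{b3}
\end{align}
\end{lem}

\begin{proof}
If $\xi_0$ is the restricted variable, cut both inputs into squares of side $M$. Each square interacts with $O(1)$ others. By Cauchy-Schwarz and symmetry we may therefore assume that $\xi_1$ lies in a square $S$. We also fix the signs.

For fixed $X_0$ let $\Phi(\xi_1)=\pm_1|\xi_1|\pm_2|\xi_0-\xi_1|$. Cauchy-Schwarz and integration in $\tau_1$ give
$$\|I_k\|^2\lesssim L_{\min}^{12}\sup_{X_0}\int_{S\cap\{|\Phi-\tau_0|\lesssim L_{\max}^{12}\}}k^2\,d\xi_1.$$
This proves \eqref{b3}. Next, $|\nabla\Phi|=\theta_{12}$. For $\xi_0\neq0$, almost every nonempty level set of $\Phi$ is an ellipse or a branch of a hyperbola. By convexity its length in $S$ is $O(M)$. The coarea formula now gives \eqref{b1}.

For \eqref{b2}, let $\alpha=(L_{\max}^{12}/N_{\min}^{12})^{1/2}$. The region $\theta_{12}\ge\alpha$ is covered by \eqref{b1}. In the other region, restrict $\omega_1$ and $\omega_2$ to arcs of length $\min(\alpha,1)$. Each arc interacts with $O(1)$ others. For fixed arcs and fixed $X_0$, the variable $\xi_1$ lies in a strip of width $O(\alpha N_{\min}^{12})$. The integral over $S$ is thus $O(M\alpha N_{\min}^{12})$, as required.
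\end{proof}

\subsection{Bilinear interaction}
Let $\tau_*=\pm_1|\xi_1|\pm_2|\xi_2|$ and $\mathfrak r=||\tau_*|-|\xi_0||$. The following symbol bounds are classical; compare \cite{KS}.

\begin{lem}
With $\bar\ell=\max(\ell_0,\ell_1,\ell_2)$, we have
\begin{gather}
|\ell_0-\mathfrak r|\le\ell_1+\ell_2,\qquad \mathfrak r\lesssim\min(|\xi_1|,|\xi_2|)\,\theta_{12},\label{i1}\\
|X_1\wedge X_2|\lesssim|\xi_1||\xi_2|\theta_{12}+\ell_1|\xi_2|+\ell_2|\xi_1|,\label{i2}\\
|X_1\wedge X_2|\lesssim(|X_0||X_1||X_2|\,\bar\ell)^{\frac12}.\label{i3}
\end{gather}
\end{lem}

\begin{proof}
We have $X_j=\pm_j|\xi_j|(1,\omega_j)\pm\ell_j(1,0)$. This gives \eqref{i2} and the first part of \eqref{i1}. Moreover
$$\mathfrak r\,(|\tau_*|+|\xi_0|)=|\xi_1||\xi_2|\theta_{12}^2.$$
If $|\xi_1|\sim|\xi_2|$, bound the left side from below by $\mathfrak r^2$. Otherwise use $|\xi_0|\sim\max(|\xi_1|,|\xi_2|)$. This proves the rest of \eqref{i1}.

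Since $|X_1\wedge X_2|\lesssim\min_j|X_j|\max_j|X_j|$, \eqref{i3} holds if $\bar\ell\ge\min_j|X_j|$. If not, the identity above gives $|\xi_1||\xi_2|\theta_{12}^2\lesssim\bar\ell|X_0|$, and \eqref{i3} follows from \eqref{i2}.
\end{proof}

\subsection{Null structure}
Let $G^{\rm q}_{\nu\mu}=\epsilon_{\nu\mu\alpha}J^\alpha(\varphi,0)$. The leading part of $B_\mu$ is $B^{\rm q}_\mu=\cL_1R^\nu G^{\rm q}_{\nu\mu}$. Each of its entries is a linear combination, with coefficients independent of $\mu$, of the expressions
$$\cA_\mu(u_1,u_2)=\epsilon_{\nu\mu\alpha}\cL_1R^\nu(u_2\,\partial^\alpha u_1),$$
where $u_1,u_2$ are entries of $\varphi$ or $\varphi^\dagger$.

\begin{lem}\label{null}
The symbols of $\partial^\mu\cA_\mu(u_1,u_2)$ and of $\cA_\mu(u_1,u_2)\partial^\mu u_3$ are bounded, respectively, by constant multiples of
$$\frac{|X_1\wedge X_2|}{\la X_1+X_2\ra}\qquad\text{and}\qquad\frac{|X_1\wedge X_3|}{\la X_1+X_2\ra}.$$
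\end{lem}

\begin{proof}
The symbol of $\cL_1R^\nu$ is $O(\la X_1+X_2\ra^{-1})$. The remaining factor is $\epsilon_{\nu\mu\alpha}Y^\mu X_1^\alpha$, with $Y=X_1+X_2$ or $Y=X_3$. Up to sign this is a component of $X_1\wedge Y$.
\end{proof}

\section{Proof of local well-posedness}

\subsection{Reduction to nonlinear estimates}
The following estimates are proved in Sections 5--7.

\begin{prop}
Let $1+\frac\sigma2\le\varrho\le1+\sigma$ and $0\le d\le b$. Then
\begin{gather}
H^{\varrho,b}\cdot H^{r,b}\emb H^{r,b}\qquad(-\tfrac12\le r\le\varrho),\label{p1}\\
H^{\varrho,b}\cdot H^{r,-d}\emb H^{r,-d}\qquad(-\tfrac12\le r\le\varrho-b),\label{p2}\\
H^{\sigma,b}\cdot H^{s,b}\emb H^{s-1,b},\qquad H^{s,b}\cdot H^{\sigma,-c}\emb H^{s-1,-c}.\label{p3}
\end{gather}
Furthermore, for $r\in\{s,1+\sigma\}$ and $k\in\{1,3,5\}$,
\begin{align}
\|u_1u_2\|_{L^qH^{\gamma+\ve}}+\|u_1\partial u_2\|_{L^qH^{\gamma+\ve-1}}&\lesssim\|u_1\|_{\cH^{s,b}}\|u_2\|_{\cH^{s,b}},\label{e1}\\
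\|\partial^\mu u_1\partial_\mu u_2\|_{H^{\sigma,-c}}&\lesssim\|u_1\|_{\cH^{1+\sigma,b}}\|u_2\|_{\cH^{1+\sigma,b}},\label{e2}\\
\|\partial^\mu\cA_\mu(u_1,u_2)\|_{H^{\sigma_*,-c}}&\lesssim\|u_1\|_{\cH^{s,b}}\|u_2\|_{\cH^{s,b}},\label{e3}\\
\|\cA_\mu(u_1,u_2)\partial^\mu u_3\|_{H^{r-1,-c}}&\lesssim\|u_1\|_{\cH^{s,b}}\|u_2\|_{\cH^{s,b}}\|u_3\|_{\cH^{r,b}},\label{e4}\\
\|u_1\cdots u_k\|_{L_T^pH^{s-1}}&\lesssim\textstyle\prod_j\|u_j\|_{\cH^{s,b}}.\label{e5}
\end{align}
\end{prop}

By \eqref{p1} and \eqref{p3}, $\cH^{1+\sigma,b}$ is an algebra which acts boundedly on $\cH^{s,b}$.

\subsection{Picard's iterates}
Let $\cB_T=C_TH^\sigma\cap L^q_TH^\gamma$. We solve \eqref{eqB}--\eqref{eqU} for
$$Z=(\varphi,U-1,B)\in\mathcal X_T:=\cH_T^{s,b}\times\cH_T^{1+\sigma,b}\times\cB_T.$$
Here $B$ is $\mathfrak u(n)$-valued, but $U$ is not assumed to be unitary. The data satisfy
\begin{equation}\label{data}
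(\varphi,\partial_t\varphi)(0)\in H^s\times H^{s-1},\quad(U-1,\partial_tU)(0)\in H^{1+\sigma}\times H^\sigma,\quad B(0)=\beta\in H^{\sigma_1}.
\end{equation}
We call $B$ \emph{admissible} if the norm
$$\|B\|_*=\|B\|_{\cB_T}+\|\partial^\mu B_\mu\|_{H_T^{\sigma,-c}}+\sum_{r\in\{s,1+\sigma\}}\|B^\mu\partial_\mu\|_{\cH_T^{r,b}\to H_T^{r-1,-c}}$$
is finite. Given $Z$, let $B^\sharp$ solve the linear equation \eqref{eqB} with data $\beta$ and with the right side evaluated at $Z$.

\begin{lem}\label{lemB}
With constants depending on $K$,
$$\|B^\sharp-e^{-tD}\beta\|_{\cB_T}\le\kappa(T)(1+\|Z\|_{\mathcal X_T})^3,\qquad\|B^\sharp\|_*\lesssim\|\beta\|_{H^{\sigma_1}}+(1+\|Z\|_{\mathcal X_T})^3.$$
Both bounds come from multilinear estimates, so the corresponding bounds for differences also hold.
\end{lem}

\begin{proof}
Write $G=G^{\rm q}+G^{\rm r}$. The entries of $G^{\rm r}$ are sums of terms $W\cdot B$, where $W$ is an entry of $B$ or a product of two entries of $\varphi,\varphi^\dagger$. By \eqref{sob} and \eqref{e1} we have $W\in\cB_T$ and
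\begin{equation}\label{G}
G^{\rm q}\in L_T^qH^{\gamma+\ve-1}\cap C_TH^{2s-2},\qquad G^{\rm r}\in L_T^pH^{\sigma_1}\cap L^q_TH^{\gamma-1}.
\end{equation}
Also $\partial U\in C_TH^\sigma$. The first bound follows from \eqref{heat}. We take $(q_1,q_2,\theta)=(q,q,1-\ve)$ and $(\infty,\infty,\frac34)$ for $G^{\rm q}$, then $(p,q,1-\gamma)$ and $(p,\infty,0)$ for $G^{\rm r}$, and $(\infty,\infty,\frac12)$ for $\partial U$. Together with \eqref{hom}, this controls $\|B^\sharp\|_{\cB_T}$.

Now form $B^{\rm q}$ from an extension of $\varphi$. By \eqref{e3} and \eqref{e4}, its contribution to the other two terms of $\|\cdot\|_*$ is bounded. Since $\sigma_1<2s-1$, we also have $B^{\rm q}\in C_bH^{\sigma_1}$. The remainder $B^{\rm r}=B^\sharp-B^{\rm q}$ has data in $H^{\sigma_1}$ and satisfies
$$(\partial_t+D)B_\mu^{\rm r}=R^\nu G^{\rm r}_{\nu\mu}+B_\mu^{\rm q}+\tfrac K2\partial_\mu(U-U^\dagger)\in L_T^pH^{\sigma_1}+L_T^2H^\sigma.$$
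By \eqref{hom}, \eqref{heat} and the $L^2$ bound for $\cK$, we get $B^{\rm r}\in L_T^pH^{1+\sigma}$, and hence $\partial B^{\rm r}\in L_T^pH^\sigma$. By \eqref{sob}, $B^{\rm r}\partial u\in L_T^pH^{r-1}$ for $u\in\cH_T^{r,b}$. The embedding $L^pH^r\emb H^{r,-c}$ completes the proof.
\end{proof}

Let $B$ be admissible. Products of two of its entries lie in $L_T^pH^{\sigma_1}\subset H_T^{\sigma,-c}$. By \eqref{p3}, the operator
\begin{equation}\label{boxB}
(\square_B-\square)\varphi=2[B^\mu,\partial_\mu\varphi]+[\partial^\mu B_\mu,\varphi]+[B^\mu,[B_\mu,\varphi]]
\end{equation}
is therefore bounded from $\cH^{s,b}_T$ to $H_T^{s-1,-c}$. In particular $\square_B:\cH_T^{s,b}\to H_T^{s-1,b-1}$ is bounded. The term $\cV(\varphi)$ is covered by \eqref{e5}.

In \eqref{eqU}, every term other than $\square U$ is a polynomial in the entries of $U,U^\dagger$ times one of
$$\partial^\mu u\,\partial_\mu u',\qquad B^\mu\partial_\mu u,\qquad\partial^\mu B_\mu,\qquad B\cdot B,$$
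where $u,u'$ are entries of $U-1$ or $U^\dagger-1$. By \eqref{e2} and \eqref{p2}, all these terms lie in $H_T^{\sigma,-c}$, and so does $\cM$.

Define $\varphi^\sharp$ and $U^\sharp$ by solving the linear wave equations \eqref{eqphi}, \eqref{eqU} with the data \eqref{data} and with the nonlinear terms evaluated at $(\varphi,U,B^\sharp)$. By Lemma \ref{lemB} and \eqref{lin}, the map $Z\mapsto(\varphi^\sharp,U^\sharp-1,B^\sharp)$ is the sum of a bounded linear function of the data and finitely many multilinear functions of $(Z,\beta)$ of norm $\kappa(T)$. The contraction principle with parameters gives the following.

\begin{prop}\label{aux}
For data \eqref{data} in a given ball there is $T>0$ such that \eqref{eqB}--\eqref{eqU} has a solution in $\mathcal X_T$, with Lipschitz and real analytic dependence on the data. For any $Z\in\mathcal X_T$ satisfying \eqref{eqB} with $\beta\in H^{\sigma_1}$, the field $B$ is admissible. Two solutions in $\mathcal X_T$ with the same data \eqref{data} agree for a short time.
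\end{prop}

\subsection{Gauge transformations}
For small $h\in\mathfrak u(n)$, the matrix $U=h+(1+h^2)^{1/2}$ is unitary, and $h=\frac12(U-U^\dagger)$.

\begin{lem}\label{fix}
Let $A$ be $\mathfrak u(n)$-valued with $\|A\|_{H^{\sigma,b}}<r_0$, and let $K\ge K(r_0)$. There is $U$ of the above form such that $U-1\in\cH^{1+\sigma,b}$ and the field $B$ in \eqref{gt} satisfies $R^\mu B_\mu=Kh$. If two fields $A$ agree for $t\le0$, then so do the corresponding $U$.

For time-independent $A\in H^\sigma$ with $A_0=0$, the same equation has a solution with $U-1\in H^{1+\sigma}$. This solution is a Lipschitz, real analytic function of $A$ on the ball of radius $r_0$.
\end{lem}

\begin{proof}
Write $B_\mu=A_\mu-\partial_\mu h+\mathcal N_\mu$. Each term of the power series $\mathcal N_\mu$ contains exactly one factor $A_\mu$ or $\partial_\mu h$, and at least one factor $h$. With $h=\cL_KF$, the gauge condition becomes $F=R^\mu(A_\mu+\mathcal N_\mu)$. We have
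$$\|\partial h\|_{H^{\sigma,b}}\lesssim\|F\|_{H^{\sigma,b}},\qquad\|h\|_{H^{1+\sigma/2,b}}\lesssim K^{-\sigma/2}\|F\|_{H^{\sigma,b}}.$$
By \eqref{p1}, on the ball $\|F\|_{H^{\sigma,b}}\le Cr_0$ the map $F\mapsto\mathcal N$ has size and Lipschitz constant $O_{r_0}(K^{-\sigma/2})$. So the equation is solved by contraction for large $K$. Since $\cL_K$ is causal, the iterates for $t\le0$ depend only on the values of $A$ for $t\le0$. In the time-independent case use $(K+D)^{-1}$ and \eqref{sob}.
\end{proof}

\begin{lem}\label{cov}
Let $U$ be unitary with $U-1\in\cH_T^{1+\sigma,b}$. Let $\phi\in\cH^{s,b}_T$, and let $A\in C_TH^\sigma$ be $\mathfrak u(n)$-valued with $\partial^\mu A_\mu=0$. Define $(\varphi,B)$ by \eqref{gt}. Then the curvature equations for $(\phi,A)$ and $(\varphi,B)$ are equivalent. If $B$ is admissible, then \eqref{eqphi} is equivalent to the Higgs equation in the sense of Definition \ref{def-sol}, with $b'=b$.
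\end{lem}

\begin{proof}
By \eqref{sob}, $J(\varphi,B)=UJ(\phi,A)U^\dagger$ in $C_TH^{2s-2}$. If one curvature equation holds, then that curvature lies in $C_TH^{\sigma-1}$. The identity $F^B=UF^AU^\dagger$ then follows from the Leibniz rule, which is justified by approximating $U-1$ in $C_TH^{1+\sigma}\cap C^1_TH^\sigma$.

Let $\phi_k\to\phi$ in $\cH_T^{s,b}$ be any Schwartz sequence. By the Lorenz condition, both $\cD_\mu\phi_k$ and $\partial^\mu\cD_\mu\phi_k$ lie in $C_TL^2$. So the Leibniz rule gives
$$\square_A\phi_k=U^\dagger\big(\square_B(U\phi_kU^\dagger)\big)U.$$
By \eqref{boxB} and \eqref{p2}, the right side converges to $U^\dagger(\square_B\varphi)U$ in $H_T^{s-1,b-1}$. Finally, $\cV(\phi)=U^\dagger\cV(\varphi)U$.
\end{proof}

\subsection{Existence}

\subsubsection{The data}
Apply the time-independent case of Lemma \ref{fix} to $(0,a_1,a_2)$, with $K_0=K(r_0)$. We obtain $h_0$, $U_0$ and $\beta_j=U_0a_jU_0^\dagger-(\partial_jU_0)U_0^\dagger$. Let $j_0\in H^{2s-2}$ denote the right side of \eqref{constraint}. Then
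$${\rm div}\,\beta=-K_0Dh_0,\qquad{\rm curl}\,\beta=U_0j_0U_0^\dagger-[\beta_1,\beta_2].$$
By \eqref{sob}, both right sides lie in $H^{\sigma_1-1}$. Insert them into the identity
$$\beta=(1-\Delta)^{-1}(\beta-\nabla{\rm div}\,\beta-\nabla^\perp{\rm curl}\,\beta),\qquad\nabla^\perp=(-\partial_2,\partial_1).$$
The resulting expression is a Lipschitz analytic map from the whole ball of $E^{s,\sigma}$ into $H^{\sigma_1}$. It equals $(\beta_1,\beta_2)$ when \eqref{constraint} holds. Set $\beta_0=-R^j\beta_j$ and
\begin{align*}
\varphi(0)&=U_0fU_0^\dagger,&\partial_t\varphi(0)&=U_0(g+[a_0,f])U_0^\dagger-[\beta_0,\varphi(0)],\\
U(0)&=U_0,&\partial_tU(0)&=U_0a_0-\beta_0U_0.
\end{align*}
Let $(\varphi,U,B)$ be given by Proposition \ref{aux} with $K=0$, and define
$$\phi=U^\dagger\varphi U\in\cH_T^{s,b},\qquad A_\mu=U^\dagger\bD_\mu U\in C_TH^\sigma.$$
These depend on $(f,g,a)$ as stated in Theorem \ref{lwp}. From now on we assume \eqref{constraint}, so that they attain the data. We show that they solve \eqref{csh}, after decreasing $T$ in terms of $r_0$.

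\subsubsection{The curvature equation}
In this step $\cD_\mu$ and $J$ refer to $(\varphi,B)$. By \eqref{G} and \eqref{eqB}, the functions $J$, $G$ and $\partial B$ lie in $L_T^2H^{\gamma-1}$. Since $H^\gamma\cdot H^{\gamma-1}\emb H^{2\gamma-2}$, the Bianchi identity for $B$ follows by mollification.

For Schwartz $\varphi$, mollifying $B$ gives
$$\cD^\mu J_\mu=[\varphi^\dagger,\square_B\varphi]+[\varphi,(\square_B\varphi)^\dagger].$$
Both sides are continuous maps from $\varphi\in\cH^{s,b}_T$ to distributions. For the right side, note that $\square_B\varphi\in H_T^{s-1,b-1}$ and $H^{s,b}\subset H^{1-s,1-b}$. Thus the identity holds for our $\varphi$. With \eqref{eqphi} and \eqref{noether} it gives $\cD^\mu J_\mu=0$.

Applying $R^\mu$ to \eqref{eqB} gives $(\partial_t+D)R^\mu B_\mu=0$, since $G$ is antisymmetric. Hence $R^\mu B_\mu=0$. It follows that $E_{\mu\nu}=\partial_\mu B_\nu-\partial_\nu B_\mu-G_{\mu\nu}$ satisfies $R^\mu E_{\mu\nu}=0$. With $e=E_{12}$, this means $E_{20}=R^1e$ and $E_{01}=R^2e$. The Bianchi identity and $\cD^\mu J_\mu=0$ give $\cD_0E_{12}+\cD_1E_{20}+\cD_2E_{01}=0$, that is,
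$$(\partial_t+D)e=-[B_\mu,R^\mu e].$$
Here $e\in C_TH^{\sigma-1}$, and $e(0)=0$ by \eqref{constraint}. By \eqref{heat} with $(q_1,q_2,\theta)=(1,2,1-\gamma)$,
$$\|e\|_{L_T^2H^{\gamma-1}}\le\kappa(T)\|B\|_{L_T^2H^\gamma}\|e\|_{L_T^2H^{\gamma-1}}.$$
So $e=0$, and $(\varphi,B)$ satisfies the curvature equation.

\subsubsection{The Lorenz condition}
Let $w=U^\dagger U-1\in\cH_T^{1+\sigma,b}$. Since $B_\mu$ is skew-Hermitian, \eqref{eqU} gives
$$\partial_\mu w=A_\mu+A_\mu^\dagger,\qquad\partial^\mu A_\mu=\cM+U^\dagger\bD^\mu\bD_\mu U=-w\cM.$$
Thus $\square w=-w\cM-\cM w$, with zero data. By \eqref{p2} and \eqref{lin}, $w=0$. So $U$ is unitary, $A$ is $\mathfrak u(n)$-valued, and $\partial^\mu A_\mu=0$. Lemma \ref{cov} gives the other two equations of \eqref{csh}.

The one-form ${\rm Tr}\,A$ is closed, divergence free, and zero at $t=0$. Hence it vanishes, and $A$ is $\mathfrak{su}(n)$-valued. If $f,g$ are $\mathfrak{su}(n)$-valued, then so is $\phi$, because by \eqref{normal} the iteration preserves this property of $\varphi$.

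It remains to check the class of $A$. Extend $B$ in time by reflection and a cutoff. Since $B\in L^2_TH^\gamma$ and $\partial_tB\in L^2_TH^{\gamma-1}$, the extension lies in $\cH^{\gamma,0}\subset H^{\gamma-b,b}\subset H^{\sigma/2,b}$. By \eqref{p1}, $A\in H_T^{\sigma/2,b}$.

\subsection{Uniqueness}
Let $(\phi,A)$ and $(\phi',A')$ be solutions in $\cH^{s,b'}_T\times H_T^{\sigma',b'}$ with the same data. By continuity and time translation, it is enough to show that they agree for a short time. This assertion does not involve $\sigma$. So we may choose $\sigma$ and $\ve$ anew, with $3\sigma\le\min(\sigma',\sigma_*)$ and $b\le b'$.

Take $\mathfrak{su}(n)$-valued extensions $A,A'\in H^{3\sigma,b}$, and replace $A'$ by $A+\mathbf 1_{t>0}(A'-A)$. By Lemma \ref{cut}, both fields now lie in $H^{2\sigma,b}$, and they agree for $t\le0$. Apply Lemma \ref{fix}, with $2\sigma$ in place of $\sigma$ and with a common $K$. The triples $(\varphi,U,B)$ and $(\varphi',U',B')$ then have the same data \eqref{data}, with $\beta\in H^{2\sigma}\subset H^{\sigma_1}$. We claim that each of them solves \eqref{eqB}--\eqref{eqU} in $\mathcal X_T$.

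By Lemma \ref{cov}, $(\varphi,B)$ satisfies the curvature equation. Contracting it with $R^\nu$ and using $R^\nu B_\nu=Kh$ gives \eqref{eqB}. We know that $B\in C_TH^\sigma$, and so the factors $W$ in $G^{\rm r}$ lie in $C_TH^\sigma$. Suppose that $B\in L_T^qH^r$ for some $\sigma\le r\le\gamma$. Then $G^{\rm r}\in L^q_TH^{r+\sigma-1}$ by \eqref{sob}, and $\cK G^{\rm r}\in L_T^qH^{r+\sigma/2}$ by \eqref{heat}. The other terms in Duhamel's formula lie in $L^q_TH^\gamma$, as in Lemma \ref{lemB}. After finitely many steps we obtain $B\in\cB_T$.

Hence $B$ is admissible, and Lemma \ref{cov} gives \eqref{eqphi}. Finally, $\bD_\mu U=UA_\mu$ and the Lorenz condition give $\bD^\mu\bD_\mu U=UA^\mu A_\mu=-U\cM$, which is \eqref{eqU}. This proves the claim. By Proposition \ref{aux} the two triples agree for a short time. Theorem \ref{lwp} is thus reduced to \eqref{p1}--\eqref{e5}.

\section{Bilinear estimates}

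The wave-Sobolev norms depend only on $|\widetilde u|$. In estimates between such norms we may therefore assume $\widetilde u_j\ge0$ and replace symbols by upper bounds.

\subsection{Proof of \eqref{p1}--\eqref{p3}}
We prove a product law of the type studied in \cite{KS,DFS}. Suppose that $0\le d\le b$ and
$$s_0+s_1+s_2>b+\tfrac12,\qquad s_1+s_2\ge b,\qquad s_0+s_1\ge0,\qquad s_0+s_2\ge0.$$
We claim that $H^{s_1,b}\cdot H^{s_2,d}\emb H^{-s_0,d}$. By duality, this also gives $H^{s_1,b}\cdot H^{s_0,-d}\emb H^{-s_2,-d}$. The four required embeddings correspond to
$$(s_0,s_1,s_2)=(-r,\varrho,r),\quad(r,\varrho,-r),\quad(1-s,\sigma,s),\quad(\sigma,s,1-s).$$

By \eqref{i1},
$$\la\ell_0\ra^d\lesssim\la\ell_2\ra^d+\la\ell_1\ra^b\la\ell_2\ra^{d-b}+\mathfrak r^b\la\ell_2\ra^{d-b}.$$
The first two terms are handled by \eqref{sob}, with one factor in $L^2_t$ and the other in $L^\infty_t$. In the third term both factors now have modulation exponent $b>\frac12$. Localize to $\la\xi_j\ra\sim N_j$ and use $\mathfrak r^b\lesssim(N_{\min}^{12})^b\theta_{12}^{1/2}$. After summing \eqref{b1} over $L_1,L_2$, the dyadic constant is
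$$N_0^{-s_0}N_1^{-s_1}N_2^{-s_2}(N_{\min}^{12})^b(N_{\min}^{012})^{\frac12}\lesssim(N_{\min}^{012})^{b+\frac12-s_0-s_1-s_2}.$$
We sum this over the lowest frequency. The other two frequencies are comparable, and we sum over them by Cauchy-Schwarz.

\subsection{Proof of \eqref{e1}}
Localize to $\la\xi_j\ra\sim N_j$, and let the inputs have norm one in $H^{0,b}$. By \eqref{b2}, the product has $L^2_{t,x}$ norm $\lesssim(N_{\min}^{012})^{1/2}(N_{\min}^{12})^{1/4}$. By Bernstein's inequality, its $L^\infty_tL^2_x$ norm is $\lesssim N_{\min}^{012}$. Let $i\in\{0,1\}$ be the number of derivatives on $u_2$, and let $N=N_{\max}^{012}$. By interpolation, the dyadic constant in \eqref{e1} is at most
$$N_0^{\gamma+\ve-i}N_1^{-s}N_2^{i-s}(N_{\min}^{012})^{\frac12+\ve}(N_{\min}^{12})^{\frac14}\lesssim N^{\gamma+\ve-s}+N^{\gamma+2\ve+\frac34-2s}.$$
In the case $N_0\ll N$ we used $\gamma>\frac12$. The two exponents are at most $3\ve-\frac18$ and $4\ve-\frac{\sigma_*}2$. Both are negative, so the sum converges.

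\subsection{Proof of \eqref{e2}}
The symbol is at most $|X_1||X_2|$. It is also $O(\sum_j|X_j|\ell_j)$, because $2\partial^\mu u_1\partial_\mu u_2=\square(u_1u_2)-u_1\square u_2-u_2\square u_1$. Hence it is bounded by a constant times
$$(\ell_0^{1-\ve}+\ell_1^{1-\ve})|X_1||X_2|^\ve$$
plus the same expression with the indices $1,2$ exchanged. The multipliers $|X|$ and $|X|^\ve$ map $\cH^{1+\sigma,b}$ to $H^{\sigma,b}$ and $H^{\varrho,b}$ respectively, where $\varrho=1+\sigma-\ve$. Since $1-\ve=b+c$, the term with $\ell_0$ follows from \eqref{p1}, and the term with $\ell_1$ follows from \eqref{p2} with $d=c$. In both cases $r=\sigma$.

\subsection{Proof of \eqref{e3}}
This estimate allows no loss of derivatives. Here we decompose according to the \emph{space-time} frequency, $\la X_j\ra\sim N_j$ and $\la\ell_j\ra\sim L_j$. Put
$$N=N_{\max}^{012},\qquad\rho=N_{\min}^{012}/N,\qquad\alpha=\min(\sigma_*,1-s).$$
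Note that $\la\xi\ra^{\sigma_*}\le\la X\ra^{\sigma_*}$ and $\la X\ra^s\le\la\xi\ra^{s-1}\la X\ra$. By Lemma \ref{null} and duality, it suffices to consider
$$\mathbf J=N_0^{\sigma_*-1}(N_1N_2)^{-s}\iint|X_1\wedge X_2|F_0(X_0)F_1(X_1)F_2(X_2)\,dX_1dX_2,$$
where the $F_j\ge0$ have these supports and $\|F_j\|=1$. We claim that
\begin{equation}\label{J}
\mathbf J\lesssim\rho^{\frac\alpha2}L_0^{\frac12-\frac\alpha8}(L_1L_2)^{\frac12}.
\end{equation}
This implies \eqref{e3}. Indeed, the sums in $L_j$ converge because $c>\frac12-\frac\alpha8$ and $b>\frac12$. The factor $\rho^{\alpha/2}$ sums the lowest frequency, and Cauchy-Schwarz sums the other two.

Since $\sigma_*=2s-\frac54$, we have
\begin{equation}\label{weight}
N_0^{\sigma_*-1}(N_1N_2)^{-s}N^{\frac54}N_{\min}^{012}\lesssim\rho^\alpha.
\end{equation}
In fact the left side is comparable to $\rho^{\sigma_*}$ if $N_0$ is the lowest frequency, and to $\rho^{1-s}$ otherwise. By \eqref{i3}, $|X_1\wedge X_2|\lesssim N(N_{\min}^{012}L_{\max}^{012})^{1/2}$. We put the function with the largest modulation in $L^2$, and apply \eqref{b2} with $M=N_{\min}^{012}$ to the other two, after a reflection if necessary. This gives
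\begin{equation}\label{J1}
\mathbf J\lesssim\rho^\alpha(L_{\max}^{012}L_{\min}^{012})^{\frac12}(L_{\rm med}^{012})^{\frac14}.
\end{equation}

\subsubsection{Case 1: $L_0\le L_{\max}^{12}$}
The right side of \eqref{J1} is at most $\rho^\alpha L_0^{1/4}(L_1L_2)^{1/2}$, which gives \eqref{J}.

\subsubsection{Case 2: $L_0>L_{\max}^{12}$}
Now \eqref{J1} gives $\mathbf J\lesssim\rho^\alpha(L_0L_1L_2)^{1/2}$. On the other hand, the geometric mean of \eqref{i2} and \eqref{i3} yields
$$|X_1\wedge X_2|\lesssim N^{\frac34}L_0^{\frac14}\big(N\theta_{12}^{\frac12}+(NL_{\max}^{12})^{\frac12}\big).$$
By \eqref{b1} and \eqref{b3} with $M=N$, the integral in $\mathbf J$ is $\lesssim N^{9/4}L_0^{1/4}(L_1L_2)^{1/2}$. So \eqref{weight} gives $\mathbf J\lesssim\rho^{\alpha-1}L_0^{1/4}(L_1L_2)^{1/2}$. The geometric mean of the two bounds for $\mathbf J$, with weights $1-\frac\alpha2$ and $\frac\alpha2$, is \eqref{J}.

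\section{Trilinear estimates}

We prove \eqref{e4}. By Lemma \ref{null} and duality, we have to show that
$$\mathbf K:=\int_{X_1+\dots+X_4=0}\frac{|X_1\wedge X_3|}{\la\xi_1+\xi_2\ra}\prod_{j=1}^4\widetilde u_j(X_j)\lesssim\|u_1\|_{\cH^{s,b}}\|u_2\|_{H^{s,b}}\|u_3\|_{\cH^{r,b}}\|u_4\|_{H^{1-r,c}}$$
for $\widetilde u_j\ge0$. We pair $u_1$ with $u_3$, and $u_2$ with $u_4$.

\subsection{The dyadic estimate}
Localize to $\la\xi_j\ra\sim N_j$ and $\la\xi_1+\xi_2\ra\sim M$, and replace the denominator by $M$. Cut each $\xi_j$ into squares of side $M$. The square of $\xi_1$ determines that of $\xi_2$ up to $O(1)$ choices, and conversely. The same is true of $\xi_3$ and $\xi_4$. By Cauchy-Schwarz it therefore suffices to treat one square for each function. Since $|\xi_1+\xi_3|\lesssim N_{\max}^{24}$, Lemma \ref{bil} applies to the two pairs with side lengths
$$M_{13}=\min(M,N_1,N_3,N_{\max}^{24}),\qquad M_{24}=\min(M,N_2,N_4).$$
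By \eqref{b2}, and because $b>\frac12$ and $c>\frac14$,
\begin{equation}\label{t1}
\|u_2u_4\|\lesssim M_{24}^{\frac12}N_2^{\frac14}\|u_2\|_{H^{0,b}}\|u_4\|_{H^{0,c}}.
\end{equation}
Let $\mathcal Q(u_1,u_3)$ be the bilinear form with symbol $|X_1\wedge X_3|$, restricted to $|\xi_1+\xi_3|\lesssim N_{\max}^{24}$. Then
\begin{equation}\label{t2}
\|\mathcal Q(u_1,u_3)\|\lesssim M_{13}^{\frac12}N_1N_3\|u_1\|_{\cH^{0,b}}\|u_3\|_{\cH^{0,b}}.
\end{equation}
To see this, localize in modulation and use \eqref{i2}. The angular term is covered by \eqref{b1}. For the term $\ell_1|\xi_3|$, note that $\ell_1\lesssim(L_1N_1)^{1/2}\la X_1\ra/\la\xi_1\ra$, and that the last quotient is part of the $\cH^{0,b}$ norm. So \eqref{b3} gives the constant
$$N_3(L_1N_1)^{\frac12}M_{13}L_3^{\frac12}\le N_1N_3(M_{13}L_1L_3)^{\frac12}.$$
The term $\ell_3|\xi_1|$ is symmetric. Summing over $L_1,L_3$ proves \eqref{t2}.

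\subsection{Summation}
By \eqref{t1} and \eqref{t2}, the dyadic constant in the estimate for $\mathbf K$ is
$$C=N_1^{1-s}N_2^{\frac14-s}\,\frac{(M_{13}M_{24})^{\frac12}}M\Big(\frac{N_4}{N_3}\Big)^{r-1}.$$
We have $M_{13}M_{24}\le\min(M,N_2)\min(M,N_3,N_4)$. Here the bound by $N_2N_4$ follows from $M_{13}\le N_{\max}^{24}$ and $M_{24}\le N_{\min}^{24}$, and the other five bounds are immediate. Thus $C\le C_1C_2$, where
$$C_1=N_1^{1-s}N_2^{\frac14-s}\Big(\frac{\min(M,N_2)}M\Big)^{\frac12},\qquad C_2=\Big(\frac{\min(M,N_3,N_4)}M\Big)^{\frac12}\Big(\frac{N_4}{N_3}\Big)^{r-1}.$$
Let $N=N_{\max}^{12}$, so that $M\lesssim N$. If $N_1\lesssim N_2$, then $C_1\lesssim N^{-\sigma_*}$. If $N_2\ll N_1$, then $M\sim N$ and $C_1\sim N^{\frac12-s}N_2^{\frac34-s}$. In both cases
$$C_1\lesssim N^{-\min(\sigma_*,\,s-\frac12)}.$$
If $N_3\sim N_4$, then $C_2\lesssim1$. If $N_4\ll N_3\sim M$, then $C_2\sim(N_4/M)^{r-\frac12}\lesssim1$. If $N_3\ll N_4\sim M$, then $C_2\sim(M/N_3)^{r-\frac32}$. Since $r\le1+\sigma_*$, in all cases
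$$C_2\lesssim N^{\max(0,\,\sigma_*-\frac12)}.$$
Because $0<\sigma_*<s$, we conclude that $C\lesssim N^{-\delta}$ for some $\delta>0$.

For given $N$, the range $N_3,N_4\lesssim N$ contains $O(\log^4(2N))$ terms. Outside this range $N_3\sim N_4$, and we sum over these two frequencies by Cauchy-Schwarz. The sum over $N$ converges, and \eqref{e4} follows.

\section{Estimates of $\cV(\phi)$}

We prove \eqref{e5}. The case $k=1$ is clear. By \eqref{e1}, a product of two factors lies in $L_T^qH^\gamma\subset L_T^pH^\sigma$. By \eqref{sob}, a product of four factors therefore lies in $L_T^pH^{2\gamma-1}\subset L^p_TH^\sigma$. The remaining factor lies in $L^\infty H^s$, and $H^\sigma\cdot H^s\emb H^{s-1}$. This completes the proof of Theorem \ref{lwp}.

\section{The failure of well-posedness}

We now prove Theorem \ref{ill}. Fix $T_1,T_2\in\mathfrak{su}(n)$ with $[T_1,T_2]\ne0$. Let $m^2\phi$ be the linear part of $\cV$, and put $\Omega(\xi)=(m^2+|\xi|^2)^{1/2}$.

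\subsection{Norm inflation when $\sigma>\max(0,2s-\frac54)$}
Increasing $s$ only strengthens the statement. So we may assume $\frac58<s<1$ and $\sigma>\sigma_*=2s-\frac54$. For large $\lambda$ let
\begin{gather*}
W_1=[\lambda,2\lambda]\times[\lambda^{\frac12},2\lambda^{\frac12}],\qquad W_2=[\lambda,2\lambda]\times[-2\lambda^{\frac12},-\lambda^{\frac12}],\\
W_0=[\tfrac52\lambda,\tfrac72\lambda]\times[-\tfrac12\lambda^{\frac12},\tfrac12\lambda^{\frac12}].
\end{gather*}
Define real functions $\psi_1,\psi_2$ by $\widehat\psi_j=\lambda^{-s-\frac34}\mathbf 1_{W_j\cup(-W_j)}$, and put $f=\psi_1T_1+\psi_2T_2$. Then $\|f\|_{H^s}\sim1$, and the data $(\delta f,0,0)$ satisfy \eqref{constraint}.

Apply Theorem \ref{lwp} with the exponents $(s,\sigma_*)$. For small $\delta$ the solutions exist on an interval $[0,T]$ independent of $\lambda$ and $\delta$. For these data $\beta=0$ and $(U,\partial_tU)(0)=(1,0)$, so $B$ and $U$ have no term of first order in $\delta$. Analyticity gives, uniformly in $\lambda$,
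$$\phi=\delta(w_1T_1+w_2T_2)+O(\delta^2),\qquad A=\delta^2A^{(2)}+O(\delta^3)$$
in the norms of $C_TE^{s,\sigma_*}$, where $\widehat w_j=\cos(t\Omega)\widehat\psi_j$.

We insert this into the curvature equation and the Lorenz condition. The coefficient of $\delta^2$ in $J_\mu$ is $-2(w_1\partial_\mu w_2-w_2\partial_\mu w_1)[T_1,T_2]$. Hence, up to a fixed sign,
$$\square A_0^{(2)}=4(\partial_1w_1\partial_2w_2-\partial_2w_1\partial_1w_2)[T_1,T_2],\qquad A_0^{(2)}(0)=\partial_tA_0^{(2)}(0)=0.$$
Let $\xi\in W_0$. Only the frequencies $\eta\in W_1$ with $\zeta=\xi-\eta\in W_2$ contribute. They form a set $S_\xi$ of measure $\sim\lambda^{3/2}$, on which $\eta_2\zeta_1-\eta_1\zeta_2$ is positive and of size $\lambda^{3/2}$. By Duhamel's formula,
$$|\widehat{A_0^{(2)}}(t,\xi)|\sim\lambda^{-2s-\frac52}\Big|\int_{S_\xi}(\eta_2\zeta_1-\eta_1\zeta_2)\,\mathbf m\,d\eta\Big|,$$
where
$$\mathbf m=\int_0^t\sin((t-t')|\xi|)\cos(t'\Omega(\eta))\cos(t'\Omega(\zeta))\,dt'.$$
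On $S_\xi$ we have $\Omega(\eta)+\Omega(\zeta)-|\xi|=O(1)$. The other three phases $\pm\Omega(\eta)\pm\Omega(\zeta)-|\xi|$ have size $\lambda$. Therefore
$$\mathbf m=\tfrac t4\sin(t|\xi|)+O(t^2+\lambda^{-1}).$$
Fix a small $t_0\le T$ and let $\lambda\gg t_0^{-1}$. Then $|\sin(t_0|\xi|)|\ge\frac12$ on a subset of $W_0$ of measure $\sim\lambda^{3/2}$. On this subset $|\widehat{A_0^{(2)}}(t_0,\xi)|\gtrsim t_0\lambda^{\frac12-2s}$. It follows that
$$\|\widehat{A_0^{(2)}}(t_0)\|_{L^2(W_0)}\gtrsim t_0\lambda^{-\sigma_*}.$$
The remainder in the expansion of $A$ contributes $O(\delta^3\lambda^{-\sigma_*})$ to the $L^2(W_0)$ norm. Thus
$$\|A_0(t_0)\|_{H^\sigma}\gtrsim\lambda^{\sigma-\sigma_*}(t_0\delta^2-C\delta^3).$$
Taking $\delta=1/\log\lambda$ and $\lambda\to\infty$ proves (i).

\subsection{Failure of uniform continuity when $\sigma\le0$}
Let $\psi\ne0$ be a real Schwartz function with Fourier support in an annulus, and fix a small $\delta>0$. Let $w$ solve
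$$(\square+m^2)w=0,\qquad w(t_0)=\delta\lambda^{1-s}\psi(\lambda x),\qquad\partial_tw(t_0)=0.$$
Then $\|(w,\partial_tw)(0)\|_{H^s\times H^{s-1}}\lesssim\delta$ and $\|w(0)\|_{H^{s-1}}\lesssim\delta/\lambda$. By \eqref{normal}, $(\phi,A)=(wT_2,0)$ solves \eqref{csh}.

For a real Schwartz function $\alpha$, let $\chi=D^{-1}\sin(tD)\alpha$. Since $\square\chi=0$, the gauge transform
$$\phi'=w\,e^{-\chi T_1}T_2e^{\chi T_1},\qquad A'_\mu=\partial_\mu\chi\,T_1$$
is another smooth solution. The two data differ by
$$\big(0,\,-\alpha w(0)[T_1,T_2],\,(\alpha T_1,0,0)\big),$$
whose norm in $E^{s,\sigma}$ is $O(\|\alpha\|_{L^2})+O_\alpha(\lambda^{-1})$.

Choose $y\in\mathbb R$ with $e^{-yT_1}T_2e^{yT_1}\ne T_2$. The function $|\xi|^{-1}\sin(t_0|\xi|)$ is not in $L^2(\mathbb R^2)$. So we can arrange $\chi(t_0,0)=y$ with $\|\alpha\|_{L^2}$ arbitrarily small. We pair $\phi'(t_0)-\phi(t_0)$ with $\lambda^{1+s}\psi(\lambda x)$, which is bounded in $H^{-s}$, and obtain
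$$\liminf_{\lambda\to\infty}\|\phi'(t_0)-\phi(t_0)\|_{H^s}\gtrsim\delta\,|e^{-yT_1}T_2e^{yT_1}-T_2|.$$
The right side does not depend on $\alpha$. This proves (ii).

\section{Appendix}

We record the properties of $\cV$ that were used. It is defined by $dV(\phi)\psi=2\,{\rm Re\,Tr}(\cV(\phi)^\dagger\psi)$; a different positive normalizing factor would change nothing. With $H=[\phi,\phi^\dagger]$ we have
$$V(\phi)=|[H,\phi]|^2-2v^2|H|^2+v^4|\phi|^2.$$
So $\cV$ is the sum of $m^2\phi$, where $m=v^2$, and of cubic and quintic terms. The first two terms of $V$ vanish to second order where $H=0$. Hence
\begin{equation}\label{normal}
\cV(\phi)=m^2\phi\qquad\text{for }\phi\in\mathfrak{su}(n).
\end{equation}
The function $V$ is invariant under unitary conjugation, so $\cV(U\phi U^\dagger)=U\cV(\phi)U^\dagger$. Differentiating the invariance gives ${\rm Re\,Tr}(Y[\phi,\cV^\dagger])=0$ for all $Y\in\mathfrak u(n)$. Thus $[\phi,\cV^\dagger]$ is Hermitian, that is,
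\begin{equation}\label{noether}
[\phi^\dagger,\cV(\phi)]+[\phi,\cV(\phi)^\dagger]=0.
\end{equation}

The proof of uniqueness also used the following fact.

\begin{lem}\label{cut}
If $w\in H^{r,b}$ and $w(0)=0$, then $\mathbf 1_{t>0}w\in H^{r-\ve,b}$.
\end{lem}

\begin{proof}
Split $w=w_++w_-$ according to the sign of $\tau$, and let $\psi=w_+(0)=-w_-(0)\in H^r$. The functions $e^{\mp itD}w_\pm\mp e^{-|t|}\psi$ belong to $H^b(\mathbb R;H^r)$ and vanish at $t=0$. Since $\frac12<b<1$, they remain in this space after multiplication by $\mathbf 1_{t>0}$. Their contribution therefore lies in $H^{r,b}$.

What is left is $2i\mathbf 1_{t>0}e^{-t}\sin(tD)\psi$. Its Fourier transform has modulus $2|\xi|\la\ell\ra^{-1}\la|\tau|+|\xi|\ra^{-1}|\widehat\psi|$, and
$$\int\la\ell\ra^{2b-2}|\xi|^2\la|\tau|+|\xi|\ra^{-2}\,d\tau\lesssim\la\xi\ra^{2\ve}.$$
So this term lies in $H^{r-\ve,b}$.
\end{proof}

\end{document}
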